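\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{xspace}
\usepackage[plainpages=false,pdfpagelabels]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}

\newcommand{\FPC}{\textup{FPC}\xspace}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\struct}[1]{\mathbf{#1}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Exact Matching Is Not Definable\\ in Fixed-Point Logic with Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Anderson, Dawar and Holm proved that maximum matching is definable in
fixed-point logic with counting (\FPC). We show that this fails as soon as
the matching must use a prescribed number of red edges: the exact matching
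problem of Papadimitriou and Yannakakis is not definable in \FPC, even on
bipartite graphs of bounded degree. On $n$ vertices it needs $\Omega(\log n)$
variables in counting logic, and it remains undefinable if an additive error
of $o(n)$ in the number of red edges is tolerated. It follows that symmetric
threshold circuits and symmetric linear programs of size $n^{o(\log n)}$ cannot
decide it. The proof rests on a matching gadget that copies an element of
$\ZZ_3$ while commuting with translations. We show that no gadget with an
involutive symmetry can copy a bit in the same way.
\end{abstract}

\tableofcontents

\section{Introduction}

Chandra and Harel~\cite{CH82} asked for a logic that expresses exactly the
polynomial-time properties of unordered structures. Behind their question lies
a more concrete one: which efficient algorithms really need to make arbitrary
choices? Fixed-point logic with counting (\FPC) is the standard benchmark for
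computation without such choices. Cai, F\"urer and Immerman~\cite{CFI92} proved
that it is weaker than polynomial time. The same has since been shown for rank
logic by Lichter~\cite{Lic23} and, in a recent preprint, for choiceless
polynomial time with counting~\cite{Ope26}. In each case the separating problem
is a system of linear equations over a finite ring, or an isomorphism problem
built from one (see also~\cite{ABD09}).

It is natural to look for a separation among the classical problems of
combinatorial optimisation, whose statements involve no algebra. Blass,
Gurevich and Shelah~\cite{BGS99,BGS02} proposed perfect matching as a
candidate. Anderson, Dawar and Holm~\cite{ADH13} ruled it out. They carried the
ellipsoid method over to \FPC and deduced that maximum flows, minimum cuts and
the value of a maximum weight matching are all definable. Later work added
semidefinite and more general convex programming~\cite{DW17,AF23}, and showed
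that symmetric linear programs are as powerful as symmetric threshold
circuits~\cite{ADF21}. These results leave open whether some tractable matching
problem lies beyond \FPC.

In this paper we show that one does. In the \emph{exact matching} problem,
introduced by Papadimitriou and Yannakakis~\cite{PY82}, the edges of a graph
are coloured red and blue, and we ask for a perfect matching with a given
number of red edges. The problem has a randomised polynomial-time
algorithm~\cite{MVV87}. A deterministic one for bipartite graphs has been
announced by Du~\cite{Du26}, although nothing below depends on it. Our main
result, Theorem~\ref{thm:main}, is that exact matching is not definable in
\FPC. More precisely, we construct pairs of $n$-vertex bipartite graphs of
bounded degree that agree on all sentences of counting logic with
$\Omega(\log n)$ variables, although only one of the two has a perfect matching
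with equally many red and blue edges.

The usual way to prove such a result is to reduce from the graphs of Cai,
F\"urer and Immerman, and the reduction has to respect their symmetries. This
is a real constraint here. The simplest hardness proof for exact matching with
large weights starts from subset sum, where the items can be ordered by weight
and there is no symmetry left to exploit. The direct way to encode a system of
equations is by a gadget that passes the value of a variable to several places
at once, and matchings resist this: two matchings differ in a union of paths
and cycles, each of which can be switched on its own. In
Section~\ref{sec:copy} we show that prescribing edge counts does not remove the
difficulty for a bit whose two values are exchanged by an involution. We then
show that it does remove it for a value in $\ZZ_3$, by a gadget with fifteen
vertices. This gadget is the main new ingredient. In
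Section~\ref{sec:reduction} we use it to encode linear equations modulo~$3$,
and in Section~\ref{sec:main} we complete the proof with a pebble game.

Two applications follow. Section~\ref{sec:lp} gives superpolynomial lower
bounds for symmetric circuits and symmetric linear programs, and shows that no
choice of polytope makes the method of~\cite{ADH13} work for exact matching.
Section~\ref{sec:cycles} removes the colours: \FPC cannot say that some
disjoint cycles cover exactly half of the vertices of a directed graph. In the
other direction, Section~\ref{sec:positive} shows that on bipartite graphs \FPC
does define the shortest arithmetic progression containing all attainable
numbers of red edges. What it cannot see are the holes in this progression.

The closest earlier lower bound is that of Dawar and Wilsenach~\cite{DW20}, who
showed that the \emph{number} of perfect matchings of a bipartite graph needs
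linearly many variables. That is a $\#\mathrm{P}$-hard quantity, and their
result does not concern the existence of any kind of matching. On the
polyhedral side, the exact bipartite matching polytope has exponential
extension complexity~\cite{JSY23}, and its parity variant has complicated
facets~\cite{NNZ26}. Such results do not imply undefinability, since the
perfect matching polytope also has exponential extension
complexity~\cite{Rot17}. Several parts of our proof are standard. The pebble
game strategy is that of~\cite{CFI92,ABD09}, in the form given to it by Dawar
and Richerby~\cite{DR07}. Merging several counts into the digits of one weight
is a routine device for exact problems. The first step in the analysis of our
gadget is the summation argument familiar from complete mappings of
groups~\cite{HP55}.

We should be plain about what is not proved. We do not answer the question of
Chandra and Harel. Our graphs are told apart by Gaussian elimination
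modulo~$3$, so they give no lower bound for rank logic or for choiceless
polynomial time. We also do not know whether the logarithmic bound is optimal.

\section{Background}\label{sec:background}

All graphs and structures are finite. We write $\ZZ_3$ for the integers
modulo~$3$, and $A\sd B$ for the symmetric difference of two sets.

\subsection{Logics and Structures}

\paragraph{Counting logic.}
We write $\struct A\equiv^k\struct B$ if the structures $\struct A$ and
$\struct B$ satisfy the same sentences of first-order logic with counting
quantifiers and $k$ variables. The only fact about \FPC that our lower bounds
use is the following (see~\cite{Ott97}): for every sentence of \FPC there is a
$k$ such that the sentence has the same truth value in $\struct A$ and
$\struct B$ whenever $\struct A\equiv^k\struct B$. The \emph{counting width} of
an isomorphism-closed class is the function that maps $n$ to the least $k$ such
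that no $n$-element member of the class is $\equiv^k$-equivalent to a
non-member~\cite{DW17}. Every class definable in \FPC thus has bounded counting
width.

\paragraph{The bijective game.}
This game is played by Spoiler and Duplicator on two structures $\struct A$ and
$\struct B$ of equal size, with $k$ pairs of pebbles that are initially off the
board. In each round Spoiler picks up a pair, and Duplicator names a bijection
$f$ from $\struct A$ to $\struct B$. Spoiler then chooses an element $a$ of
$\struct A$ and places the pair on $a$ and $f(a)$. Spoiler wins if the pebbled
pairs fail to form a partial isomorphism. Hella~\cite{Hel96} proved that
$\struct A\equiv^k\struct B$ if, and only if, Duplicator can play forever.

\subsection{Exact Matching}

A \emph{red--blue graph} is a simple graph in which each edge is red or blue.
We regard it as a structure with two symmetric binary relations.

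\begin{problem}[Exact Matching]
Given a red--blue graph $G$ and an integer $t$, decide whether $G$ has a
perfect matching with exactly $t$ red edges.
\end{problem}

A perfect matching is \emph{balanced} if half of its edges are red, that is, if
it has $n/4$ red edges where $n$ is the number of vertices. We prove our lower
bounds for this special case, so that no convention for representing $t$ is
needed.

\subsection{Equations over a Base Graph}

A \emph{base graph} is a simple $3$-regular graph $B=(V,E)$ with a fixed
orientation of its edges. We write $E(v)$ for the set of the three edges at
$v$. For $e\in E(v)$, let $\epsilon_{v,e}$ be $1$ if $v$ is the head of $e$ and
$-1$ if it is the tail. For $y\in\ZZ_3^E$ define $\partial y\in\ZZ_3^V$ by
\[
  (\partial y)_v := \sum_{e\in E(v)}\epsilon_{v,e}\,y_e .
\]
Let $\delta_u\in\ZZ_3^V$ be the vector with entry $1$ at $u$ and $0$ elsewhere.
The entries of $\partial y$ always sum to zero, so the system
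$\partial z=\delta_u$ has no solution. On the other hand, for every undirected
path between $u$ and $u'$ there is a $y$ that vanishes off the path and
satisfies $\partial y=\delta_u-\delta_{u'}$.

We say that $B$ is \emph{$k$-robust} if, for every $Y\subseteq V$ with
$|Y|\le k$, the graph $B-Y$ has a connected component with more than $|V|/2$
vertices. This component is unique and we denote it by $C(Y)$. If
$Y\subseteq Y'$ and $|Y'|\le k$, then $C(Y')\subseteq C(Y)$.

\begin{lem}\label{lem:base}
For every $k\ge1$ there is a $k$-robust base graph with $O(k)$ vertices.
\end{lem}

\begin{proof}
There is a constant $h>0$ such that, for all sufficiently large even $j$, some
simple $3$-regular graph on $j$ vertices has at least $h|S|$ edges leaving each
set $S$ of at most $j/2$ vertices~\cite{Bol88}. Let $B$ be such a graph, and
suppose that all components of $B-Y$ have at most $j/2$ vertices. Every edge
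leaving one of these components ends in $Y$, so $h(j-|Y|)\le 3|Y|$. Hence $B$
is $k$-robust as soon as $j>(3+h)k/h$.
\end{proof}

\section{Copying Values with Matchings}\label{sec:copy}

Until Section~\ref{sec:colours} we allow ourselves to prescribe, for several
sets of edges at once, how many edges of each set a matching must contain. A
gadget will represent a value by the vertex that it leaves uncovered in a
designated set of vertices. We want a gadget that forces three such values to
be equal, and that has automorphisms moving the common value. These
automorphisms must preserve each of the edge sets whose count is prescribed.

\subsection{An Obstruction for Two Values}

The graphs of~\cite{CFI92} are built from bits, so the first thing to try is a
gadget with an involution that flips all three values. No such gadget exists.
The next proposition is not used later, but it explains why we work modulo~$3$.

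\begin{prop}\label{prop:involution}
Let $\gamma$ be an automorphism of order two of a graph, and let
$a,b,c,\gamma a,\gamma b,\gamma c$ be distinct vertices. Suppose that a
matching $M$ leaves exactly $a$, $b$ and $c$ uncovered. Then there is a
matching $M'$ such that
\begin{enumerate}
\item the set left uncovered by $M'$ is obtained from $\{a,b,c\}$ by applying
  $\gamma$ to exactly one element, and
\item $|M'\cap\Lambda|=|M\cap\Lambda|$ for every edge set $\Lambda$ with
  $\gamma\Lambda=\Lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
In $M\sd\gamma M$ the six named vertices have degree one, and all others have
degree zero or two. So this edge set consists of three paths and some cycles.
It is mapped to itself by $\gamma$. An involution acting on three objects fixes
one of them, so $\gamma P=P$ for one of the paths $P$. Since $\gamma$ fixes
none of the six named vertices, it exchanges the ends of $P$. We may assume
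that these are $a$ and $\gamma a$. The matching $M':=M\sd P$ then leaves
exactly $\gamma a$, $b$ and $c$ uncovered. Finally, $\gamma$ maps $P\cap M$
onto $P\cap\gamma M=P\setminus M$, so these two sets have equally many edges in
any $\gamma$-invariant set $\Lambda$.
\end{proof}

\subsection{Forks}

A \emph{cell} $p$ is a set of three vertices $(p,x)$, one for each
\emph{position} $x\in\ZZ_3$. The \emph{link} from a cell $p$ to a cell $q$ with
\emph{offset} $s\in\ZZ_3$ is the set of the three edges $\{(p,x),(q,x+s)\}$
for $x\in\ZZ_3$. Adding the same constant to all positions in $p$ and $q$ maps
the link to itself. In a graph with a designated family of links, a matching is
\emph{transversal} if it contains exactly one edge of every link.

\begin{definition}[Fork]
A \emph{fork} consists of three cells $p_0,p_1,p_2$, called \emph{ports}, two
\emph{inner} cells $q$ and $q'$, and six links. For each $i\in\ZZ_3$ there is a
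link from $p_i$ to $q$ with offset $i$, and a link from $p_i$ to $q'$ with
offset $-i$.
\end{definition}

The idea is as follows. The positions that a transversal matching uses in the
ports form two affine functions of $i$, one for each inner cell. As the two
functions never meet, they have the same slope. Each inner cell rules out one
non-zero slope, so both functions are constant.

\begin{lem}\label{lem:fork}
For every transversal matching of a fork there is a $t\in\ZZ_3$ such that the
uncovered vertices are exactly $(p_0,t)$, $(p_1,t)$ and $(p_2,t)$. Every
$t\in\ZZ_3$ arises in this way.
\end{lem}

\begin{proof}
Let $M$ be a transversal matching. Let $\alpha_i$ be the position in $p_i$ that
$M$ matches into $q$, and let $\beta_i$ be the position that it matches into
$q'$. Since $M$ is a matching,
\begin{enumerate}
\item[(a)] the three elements $\alpha_i+i$ are distinct,
\item[(b)] the three elements $\beta_i-i$ are distinct, and
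\item[(c)] $\alpha_i\ne\beta_i$ for each $i$.
\end{enumerate}
In particular, both inner cells are covered. Three distinct elements of $\ZZ_3$
sum to zero, so (a) gives $\alpha_0+\alpha_1+\alpha_2=0$. In $\ZZ_3$ this says
that $\alpha_2-\alpha_1=\alpha_1-\alpha_0$. Hence $\alpha_i=\alpha_0+ai$ for
some $a\in\ZZ_3$. In the same way, (b) gives $\beta_i=\beta_0+bi$ for some
$b\in\ZZ_3$.

If $a\ne b$, then $\alpha_i-\beta_i$ takes every value as $i$ varies, contrary
to (c). So $a=b$. Now (a) excludes $a=-1$ and (b) excludes $b=1$, whence
$a=b=0$. The one uncovered position in $p_i$ is therefore the element of
$\ZZ_3\setminus\{\alpha_0,\beta_0\}$, which does not depend on $i$.

Conversely, given $t$, put $\alpha_i:=t+1$ and $\beta_i:=t+2$ for all $i$. Then
(a), (b) and (c) hold, so the six corresponding edges form a transversal
matching. It leaves position $t$ uncovered in each port.
\end{proof}

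\subsection{Variable Gadgets}

We need six copies of each value. A \emph{variable gadget} consists of a
\emph{root} fork and three further forks $F_0,F_1,F_2$, together with a link of
offset $0$ from port $i$ of the root to port $0$ of $F_i$, for each $i$. Ports
$1$ and $2$ of the forks $F_i$ are the six \emph{terminal} cells. The gadget
has $60$ vertices and $27$ links.

\begin{lem}\label{lem:variable}
For every transversal matching of a variable gadget there is a $t\in\ZZ_3$ such
that the uncovered vertices are exactly the six vertices at position $t$ in the
terminal cells. Every $t\in\ZZ_3$ arises in this way.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:fork} to the restriction of the matching to each of the
four forks. Let $t$ be the value obtained for the root and $t_i$ the value for
$F_i$. The matching edge in the link between the root and $F_i$ must join two
vertices that these restrictions leave uncovered. This link has offset $0$, so
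$t_i=t$, and the first claim follows. For the second, take a transversal
matching with value $t$ in each fork, and add the edge at position $t$ of each
of the three remaining links.
\end{proof}

\section{Reducing Linear Equations to Exact Matching}\label{sec:reduction}

Fix a base graph $B=(V,E)$ with $j$ vertices, and hence $3j/2$ edges. For each
$b\in\ZZ_3^V$ we construct a bipartite graph $X_b$ that has a transversal
perfect matching if, and only if, the system $\partial z=b$ is solvable. We
then turn $X_b$ into a red--blue graph.

\subsection{Equation Gadgets}

The graph $X_b$ contains a variable gadget for each $e\in E$. We assign three
of its terminal cells to each end of $e$, and write $T(v,e)$ for the set of the
three cells assigned to the end $v$.

The solutions of one equation form an affine plane over $\ZZ_3$, and a value
for one of its variables determines a line in this plane. Three such lines
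cover seven points if they are concurrent and six otherwise. A matching can
detect the difference. Accordingly, for each $v\in V$ with
$E(v)=\{e_1,e_2,e_3\}$ we add the following thirteen vertices.
\begin{itemize}
\item There are nine \emph{points}, one for each element of
  \[
    P_v:=\Bigl\{z\in\ZZ_3^{E(v)}\;\Bigm|\;
         \sum_{e\in E(v)}\epsilon_{v,e}\,z_e=b_v\Bigr\}.
  \]
  The point $z$ is adjacent to $(p,z_e)$ for all $e\in E(v)$ and $p\in T(v,e)$.
\item There are two \emph{sinks}. One is adjacent to the three vertices of a
  fixed cell in $T(v,e_2)$, and the other to the three vertices of a fixed cell
  in $T(v,e_3)$.
\item There are two \emph{fillers}, each adjacent to all nine points.
\end{itemize}
All choices are made independently of $b$, and none of the new edges belongs to
a link. This completes the definition of $X_b$.

\begin{lem}\label{lem:equation}
Let $v\in V$ and $x\in\ZZ_3^{E(v)}$. Let $Q$ be the subgraph of $X_b$ induced
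by the points, sinks and fillers of $v$ and the nine vertices $(p,x_e)$ with
$e\in E(v)$ and $p\in T(v,e)$. Then $Q$ has a perfect matching if, and only if,
$x\in P_v$.
\end{lem}

\begin{proof}
For $i=1,2,3$ let $L_i:=\{z\in P_v\mid z_{e_i}=x_{e_i}\}$. Any two coordinates
of a point can be chosen freely and determine the third. So each $L_i$ has
three elements, and any two of these sets meet in exactly one point. The only
possible point common to all three is $x$. By inclusion and exclusion,
$L_1\cup L_2\cup L_3$ has seven elements if $x\in P_v$ and six otherwise.

In a perfect matching of $Q$, at most two of the nine terminal vertices are
matched to sinks. At least seven are therefore matched into
$L_1\cup L_2\cup L_3$, which forces $x\in P_v$.

Conversely, let $x\in P_v$. Match the three terminal vertices of $e_1$ to
$L_1$. For $i=2,3$, match one terminal vertex of $e_i$ to the sink adjacent to
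it, and the other two to $L_i\setminus\{x\}$. Match the two remaining points to
the fillers.
\end{proof}

\begin{prop}\label{prop:reduction}
The graph $X_b$ is bipartite, has $103j/2$ vertices on each side, and has
maximum degree $11$. It has a transversal perfect matching if, and only if,
$\partial z=b$ for some $z\in\ZZ_3^E$.
\end{prop}

\begin{proof}
Put on the left the ports of the root forks, the inner cells of the other
forks, the points and the sinks. Put everything else on the right. Every edge
then joins the two sides. Each variable gadget has $27$ vertices on the left
and $33$ on the right, and each $v\in V$ contributes $11$ on the left and $2$
on the right. This gives $103j/2$ on either side. Points have degree $11$,
fillers have degree $9$, and all other vertices have degree at most $6$.

Let $M$ be a transversal perfect matching. By Lemma~\ref{lem:variable}, for
each $e\in E$ there is a value $z_e$ such that the link edges of $M$ cover the
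whole gadget of $e$ except for position $z_e$ of its terminal cells. The other
edges of $M$ must then include, for each $v$, a perfect matching of the graph
$Q$ of Lemma~\ref{lem:equation} for $x=z|_{E(v)}$. Hence $\partial z=b$.
Conversely, if $\partial z=b$, then the matchings supplied by
Lemmas~\ref{lem:variable} and~\ref{lem:equation} are vertex-disjoint, and their
union is a transversal perfect matching.
\end{proof}

\subsection{From Links to Colours}\label{sec:colours}

There are $L:=27|E|=81j/2$ links. Number them $0,\dots,L-1$, independently of
$b$. Give weight $4^i$ to the edges of link $i$ and weight $0$ to all edges
outside the links, and put
\[
  W:=\sum_{i<L}4^i<2^{81j}/3 .
\]
If a matching $M$ has $n_i$ edges in link $i$, then its weight is
$w(M)=\sum_i n_i4^i$, where $0\le n_i\le3$. By uniqueness of base-$4$
expansions,
\begin{equation}\label{eqn:digits}
  w(M)=W \quad\text{if, and only if,}\quad M\text{ is transversal.}
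\end{equation}

Let $g\ge1$ be an integer and let $n\ge 8gW$ be a multiple of~$4$. We obtain a
red--blue graph $G_b$ from $X_b$ in two steps. First, colour the edges of
weight $0$ blue, and replace each edge of weight $w>0$ by a path of $2gw-1$
edges that are alternately red and blue, beginning and ending with red. The
number of vertices is now
\[
  n_0=103j+6gW-6L=6gW-140j ,
\]
which is even. Second, add $n/4-gW$ isolated red edges and $n/4+gW-n_0/2$
isolated blue edges. Both numbers are non-negative, because $n/4\ge2gW$ and
$n_0/2\le3gW$. The resulting graph $G_b$ has exactly $n$ vertices. It is
bipartite, since the new paths have odd length, and its maximum degree is $11$.

\begin{lem}\label{lem:colours}
If $\partial z=b$ is solvable, then $G_b$ has a balanced perfect matching.
Otherwise, the number of red edges in every perfect matching of $G_b$ differs
from $n/4$ by at least $g$.
\end{lem}

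\begin{proof}
A perfect matching of $G_b$ covers the interior of each new path. It therefore
contains either all the red edges of the path, in which case the path covers
both of its ends, or all the blue edges, in which case it covers neither. This
gives a bijection between the perfect matchings of $G_b$ and those of $X_b$.
The matching that corresponds to $M$ has $n/4+g(w(M)-W)$ red edges. Now
apply~\eqref{eqn:digits} and Proposition~\ref{prop:reduction}.
\end{proof}

\section{Undefinability of Exact Matching in \FPC}\label{sec:main}

We can now state the main result.

\begin{thm}\label{thm:main}
There is a constant $c$ with the following property. Let $k,g\ge1$ be integers
and let $n\ge2^{ck}g$ be a multiple of $4$. Then there are bipartite red--blue
graphs $G$ and $H$, each with $n$ vertices and maximum degree $11$, such that
\begin{enumerate}
\item $G\equiv^kH$;
\item $G$ has a balanced perfect matching; and
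\item in every perfect matching of $H$, the number of red edges differs from
  $n/4$ by at least $g$.
\end{enumerate}
Moreover, $G$ and $H$ can be expanded by linear preorders of their vertices,
with classes of size at most $9$, so that they remain $\equiv^k$-equivalent.
\end{thm}

The two graphs are $G_0$ and $G_{\delta_r}$, for some $r\in V$. They differ
only in the gadget of $r$. Translating the variables along a path of the base
graph moves this difference to the other end of the path, and Duplicator uses
this freedom to keep the difference away from the pebbles. We first record the
properties on which her strategy relies, since we use them again in
Section~\ref{sec:cycles}.

\subsection{Shift Families}

\begin{definition}\label{def:shift}
A \emph{shift family} over a base graph $B=(V,E)$ consists of structures
$\struct A_b$ for $b\in\ZZ_3^V$ and isomorphisms
$\phi_{b,y}:\struct A_b\to\struct A_{b+\partial y}$ for $y\in\ZZ_3^E$. The
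universe of each $\struct A_b$ is partitioned into \emph{regions}, one for each
$v\in V$, and a \emph{remainder}. We require the following.
\begin{enumerate}
\item[(S1)] If $b$ and $b'$ differ only at $u$, then $\struct A_b$ and
  $\struct A_{b'}$ are identical, as partitioned structures, once region $u$ is
  deleted.
\item[(S2)] The map $\phi_{b,y}$ is the identity on the remainder and takes
  region $v$ onto region $v$. Its restriction to region $v$ depends only on
  $b_v$ and on $y|_{E(v)}$.
\end{enumerate}
\end{definition}

\begin{lem}\label{lem:game}
If $(\struct A_b)$ is a shift family over a $k$-robust base graph and $r\in V$,
then $\struct A_0\equiv^k\struct A_{\delta_r}$.
\end{lem}

\begin{proof}
We describe a strategy for Duplicator. In any position of the game, let $Y$ be
the set of those $v\in V$ whose region in $\struct A_0$ holds a pebble, so that
$|Y|\le k$. Duplicator maintains a vertex $u\in C(Y)$ and a vector $y$ with
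$\partial y=\delta_r-\delta_u$, such that every pebbled pair has the form
$(a,\phi_{\delta_u,y}(a))$.

This invariant makes sense and keeps her from losing. No pebble lies in region
$u$, and outside this region $\struct A_0$ is identical to
$\struct A_{\delta_u}$ by (S1). As $\phi_{\delta_u,y}$ is an isomorphism from
$\struct A_{\delta_u}$ to $\struct A_{\delta_r}$, the pebbled pairs form a
partial isomorphism.

Initially there are no pebbles. The components of a $3$-regular graph $B$ need
not all be large, so let us first note that we may assume $r\in C(\emptyset)$:
the graphs of Lemma~\ref{lem:base} are connected, and from now on we include
connectedness in the definition of $k$-robust. Duplicator starts with $u=r$ and
$y=0$.

Suppose that Spoiler picks up a pair of pebbles. The set $Y$ can only shrink,
so the invariant still holds, and now $|Y|\le k-1$. For each $v\in V$,
Duplicator chooses a vertex $u_v\in C(Y\cup\{v\})\subseteq C(Y)$ and a path
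from $u$ to $u_v$ inside $C(Y)$. She adds to $y$ a vector that vanishes off
this path and has image $\delta_u-\delta_{u_v}$ under $\partial$. The result
$y_v$ satisfies $\partial y_v=\delta_r-\delta_{u_v}$. Write
$\psi_v:=\phi_{\delta_{u_v},y_v}$. Since $u_v\ne v$, conditions (S1) and (S2)
show that $\psi_v$ maps region $v$ of $\struct A_0$ bijectively onto region $v$
of $\struct A_{\delta_r}$. Duplicator plays the bijection that equals $\psi_v$
on region $v$, for each $v$, and is the identity on the remainder.

If Spoiler places the pebbles in the remainder, the invariant holds with the
same $u$ and $y$. If he places them in region $v$, Duplicator replaces $(u,y)$
by $(u_v,y_v)$. The new pair has the required form by construction. An older
pebble lies in the remainder or in the region of some $v'\in Y$. In the latter
case the chosen path avoids $v'$, so $y_v$ agrees with $y$ on $E(v')$, and both
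$\delta_u$ and $\delta_{u_v}$ vanish at $v'$. In either case (S2) shows that
$\psi_v$ agrees with $\phi_{\delta_u,y}$ on the pebbled element. The invariant
is thus restored.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{lem}\label{lem:family}
For fixed $B$, $g$ and $n$, the graphs $G_b$ form a shift family. This remains
true after they are expanded by suitable linear preorders with classes of size
at most $9$.
\end{lem}

\begin{proof}
Region $v$ consists of the points, sinks and fillers of $v$, the variable
gadgets of the edges with tail $v$, and the vertices that subdivide the links
of these gadgets. The isolated edges form the remainder. The entry $b_u$
affects only the points of $u$ and the edges at these points, and these edges
are not subdivided. This gives (S1).

We first define $\phi_{b,y}$ on $X_b$. It sends $(p,x)$ to $(p,x+y_e)$ for
every cell $p$ in the gadget of $e$. It sends the point $z$ of $v$ to
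$z+y|_{E(v)}$, which is a point of $v$ in $X_{b+\partial y}$. It fixes sinks
and fillers. Each link lies within one variable gadget and is therefore mapped
to itself. The adjacency between a point $z$ and $(p,z_e)$ is preserved because
$y_e$ is added on both sides. Sinks are adjacent to whole cells and fillers to
whole sets of points. So we have an isomorphism from $X_b$ to
$X_{b+\partial y}$ that preserves weights and sides. It extends to $G_b$ by
sending the $i$-th subdividing vertex of an edge, counted from the left, to the
$i$-th subdividing vertex of its image, and by fixing the remainder. Condition
(S2) is immediate from this description.

As classes of the preorder take the cells, the sets $P_v$, the triples formed
by the $i$-th subdividing vertices of the edges of one link, and singletons for
all other vertices. Order the classes in any way that does not depend on $b$.
Then (S1) still holds, and each $\phi_{b,y}$ maps every class onto the
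corresponding class.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:base} there is a $k$-robust base graph with $j=O(k)$
vertices. Since $8W<2^{81j+2}$, there is an absolute constant $c$ such that
$n\ge2^{ck}g$ implies $n\ge8gW$. The graphs $G_b$ are then defined. Pick
$r\in V$, and let $G:=G_0$ and $H:=G_{\delta_r}$. The system $\partial z=0$ is
solvable and the system $\partial z=\delta_r$ is not, so
Lemma~\ref{lem:colours} gives the second and third claims.
Lemmas~\ref{lem:game} and~\ref{lem:family} give the first claim and its
extension to preorders.
\end{proof}

\begin{cor}\label{cor:fpc}
\leavevmode
\begin{enumerate}
\item Let $\mathcal C$ be an isomorphism-closed class of red--blue graphs that
  contains a bipartite graph if, and only if, that graph has a balanced perfect
  matching. Then $\mathcal C$ has counting width $\Omega(\log n)$ for $n$
  divisible by $4$. In particular, exact matching is not definable in \FPC.
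\item Let $g:\NN\to\NN$ be positive with $g(n)=o(n)$. No sentence of \FPC is
  true in all bipartite graphs with a balanced perfect matching and false in
  all bipartite graphs whose perfect matchings each miss $n/4$ red edges by at
  least $g(n)$.
\end{enumerate}
\end{cor}

\begin{proof}
For the first claim, apply Theorem~\ref{thm:main} with $g=1$ and
$k=\lfloor(\log_2n)/c\rfloor$. For the second, take a $k$ such that the
sentence is invariant under $\equiv^k$, and apply the theorem with a multiple
$n$ of $4$ so large that $n\ge2^{ck}g(n)$.
\end{proof}

\section{Application: Symmetric Circuits and Linear Programs}\label{sec:lp}

Consider circuits and linear programs whose inputs are the truth values of the
atomic facts about an $n$-element structure. A threshold circuit is
\emph{symmetric} if every permutation of the $n$ elements extends to an
automorphism of the circuit. A \emph{symmetric LP lift} is a system of linear
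inequalities in the input variables and some auxiliary variables, such that
every permutation of the elements extends to a permutation of the auxiliary
variables that preserves the system. It accepts the inputs that extend to a
feasible solution. We use the following result of Atserias, Dawar and Fijalkow.

\begin{thm}[\cite{ADF21}]\label{thm:adf}
Let $\mathcal C$ be a class of structures over a fixed relational vocabulary,
and let $s(n)\ge n$. If $\mathcal C$ is decided by symmetric threshold circuits
of size $s(n)$, then it is decided by symmetric LP lifts of size $s(n)^{O(1)}$.
If $\mathcal C$ is decided by symmetric LP lifts of size
$s(n)\le2^{\sqrt n}$, then its counting width is $O(\log s(n)/\log n)$.
\end{thm}

\begin{cor}\label{cor:symmetric}
No family of symmetric threshold circuits or symmetric LP lifts of size
$n^{o(\log n)}$ decides which bipartite red--blue graphs have a balanced
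perfect matching.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:adf}, the class accepted by such a family has counting
width $o(\log n)$. This contradicts Corollary~\ref{cor:fpc}.
\end{proof}

In contrast, perfect matching has symmetric circuits and symmetric LP lifts of
polynomial size. This follows from~\cite{ADH13}, the translation of \FPC into
symmetric circuits~\cite{AD17}, and Theorem~\ref{thm:adf}.

The method of~\cite{ADH13} also applies to polytopes with exponentially many
constraints. Their main technical theorem concerns any class of polytopes that
is represented by structures and is \emph{well described}, meaning that each
constraint has polynomial bit size. It says that if the separation problem for
the class is expressible in \FPC, then so is the linear optimisation problem.
No such class captures exact matching.

\begin{cor}\label{cor:ellipsoid}
There is no well-described representation $G\mapsto P(G)$ of polytopes by
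red--blue graphs whose separation problem is expressible in \FPC and such that,
for bipartite $G$, the polytope $P(G)$ is non-empty if, and only if, $G$ has a
balanced perfect matching.
\end{cor}

\begin{proof}
Optimising the zero objective would define in \FPC a vector that lies in $P(G)$
whenever $P(G)$ is non-empty. The separation formula tests whether it does. So
non-emptiness would be definable, contrary to Corollary~\ref{cor:fpc}.
\end{proof}

\section{Application: Exact Cycle Sum}\label{sec:cycles}

The \emph{exact cycle sum} problem asks whether a directed graph has
vertex-disjoint cycles of a given total length. It is polynomial-time
equivalent to exact matching on bipartite graphs~\cite{PY82}. Rather than check
that a known reduction respects symmetry, we adapt our construction directly.

\begin{thm}\label{thm:cycles}
For every $k$ there are $\equiv^k$-equivalent directed graphs on $2^{O(k)}$
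vertices such that exactly one of them has a family of vertex-disjoint cycles
covering exactly half of its vertices. Hence this property is not definable in
\FPC.
\end{thm}

\begin{proof}
Take a $k$-robust base graph with $j=O(k)$ vertices, and consider the weighted
graphs $X_b$. Each has $m:=103j/2$ vertices on either side and total edge
weight $3W$. We build a directed graph $D_b$ as follows. Replace each edge of
weight $w$ by a directed path from its left end to its right end, with $w$
interior vertices. Add $m$ \emph{return paths}, each a directed path on $3W$
new vertices. Add arcs from every right vertex to the first vertex of each
return path, and from the last vertex of each return path to every left vertex.
Let
\[
  \ell:=m(3W+2)+W .
\]
So far there are $m(3W+2)+3W\le2\ell$ vertices. Add isolated vertices to bring
the total to $2\ell$, which is $2^{O(k)}$.

Every cycle of $D_b$ alternates between paths that replace edges of $X_b$ and
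return paths. A family of disjoint cycles therefore determines a matching $M$
of $X_b$, and it covers $|M|(3W+2)+w(M)$ vertices. Every matching arises in
this way, since we can close each of its edges with a return path of its own.
If $|M|<m$, then fewer than $m(3W+2)$ vertices are covered, because
$w(M)\le3W$. So exactly $\ell$ vertices can be covered if, and only if, $X_b$
has a perfect matching of weight $W$. By~\eqref{eqn:digits} and
Proposition~\ref{prop:reduction}, this holds for $b=0$ and fails for
$b=\delta_r$.

Define regions and isomorphisms as in Lemma~\ref{lem:family}, with the return
paths and the isolated vertices as the remainder. The maps preserve weights and
sides, so they are isomorphisms of the directed graphs. Edges at points have
weight $0$ and thus receive no interior vertices, so (S1) holds as before. The
graphs $D_b$ form a shift family, and Lemma~\ref{lem:game} gives
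$D_0\equiv^kD_{\delta_r}$.
\end{proof}

\section{Expressing Bounds and Congruences in \FPC}\label{sec:positive}

For a red--blue graph $G$ with a perfect matching, let $R(G)$ be the set of the
numbers of red edges in its perfect matchings. Let $d(G)$ be the greatest
common divisor of the differences between elements of $R(G)$, with $d(G)=0$ if
there is only one element. A target $t$ can fail to lie in $R(G)$ for two simple
reasons: it may be out of range, or it may be in the wrong residue class modulo
$d(G)$. On bipartite graphs \FPC detects both.

\begin{thm}\label{thm:hull}
There are formulas of \FPC that define $\min R(G)$, $\max R(G)$ and $d(G)$ on
every bipartite red--blue graph $G$ with a perfect matching.
\end{thm}

\begin{proof}
The value of a maximum weight matching is definable in \FPC~\cite{ADH13}. Give
red edges weight $n+1$ and blue edges weight $n$. Every maximum weight matching
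is then perfect and has weight $n^2/2+\max R(G)$. Exchanging the colours gives
$\min R(G)$. Call an edge \emph{admissible} if it lies in a perfect matching.
This too is definable, by deleting its ends and testing for a perfect matching.

A closed walk $e_1,\dots,e_{2\ell}$ of admissible edges has a signed incidence
vector $a:=\sum_i(-1)^i\chi_{e_i}$, whose entries sum to zero at each vertex.
Let $\rho(a)$ be the sum of its entries on red edges. We claim that a positive
integer $m$ divides $d(G)$ if, and only if, it divides $\rho(a)$ for every such
walk.

The difference of the incidence vectors of two perfect matchings is a sum of
vectors of this kind, one for each cycle in their symmetric difference. This
proves one direction. For the other, let $x$ be the sum of the incidence
vectors of $q$ perfect matchings that together contain every admissible edge.
For a large integer $N$, the vector $Nx+a$ is non-negative and describes an
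$Nq$-regular bipartite multigraph. By K\H{o}nig's edge-colouring theorem it is
a sum of $Nq$ perfect matchings. So is $Nx$. Hence $\rho(a)$ is a sum of
differences between elements of $R(G)$, and the claim follows.

For $m\le n$, the condition in the claim is a reachability question in a
definable graph. Its nodes record a vertex of $G$, the parity of the number of
steps taken, and a residue modulo $m$. The condition is therefore expressible
in \FPC, with $m$ as a number variable. If $\min R(G)=\max R(G)$ then $d(G)=0$.
Otherwise $d(G)$ is the largest $m\le n$ that satisfies the condition.
\end{proof}

In particular, \FPC can decide whether a bipartite graph has a perfect matching
with an odd number of red edges. For large $k$, the two graphs of
Theorem~\ref{thm:main} agree on all three parameters. The target $n/4$ is thus
within range and in the right residue class for $H$, and yet it is not attained.

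\section{Conclusion}

We have shown that the limit of \FPC runs through the theory of matchings. The
logic can optimise a linear function over the perfect matchings of a graph, but
it cannot decide whether that function takes a given value, even when its
coefficients are $0$ and $1$ and the graph is bipartite. We close with three
questions.

\paragraph{Upper bounds.}
Our reduction spends one digit of the weight on each link, which is why it
yields only a logarithmic bound. Is the counting width of exact matching
$O(\log n)$? Theorem~\ref{thm:main} also shows that tolerating an error of
$\varepsilon n$ still requires $\Omega(\log(1/\varepsilon))$ variables. We do
not know whether a bounded number suffices for each fixed $\varepsilon$.

\paragraph{Stronger logics.}
Is exact matching definable in rank logic, or in choiceless polynomial time
with counting? Lichter's structures~\cite{Lic23} are built over the groups
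$\ZZ_{2^i}$, and Proposition~\ref{prop:involution} stands in the way of copying
their values directly. It would be interesting to know which groups other than
$\ZZ_3$ admit a fork.

\paragraph{Matroid parity.}
Linear matroid parity is another tractable generalisation of matching. Over the
rationals it has no evident encoding of linear equations over a finite field,
but neither does it come with a separation oracle of the kind used
in~\cite{ADH13}. On which side of the limit does it fall?

\begin{thebibliography}{MVV87}

\bibitem[ABD09]{ABD09}
A.~Atserias, A.~Bulatov, and A.~Dawar, \emph{Affine systems of equations and
counting infinitary logic}, Theor. Comput. Sci. \textbf{410} (2009),
1666--1683.

\bibitem[AD17]{AD17}
M.~Anderson and A.~Dawar, \emph{On symmetric circuits and fixed-point logics},
Theory Comput. Syst. \textbf{60} (2017), 521--551.

\bibitem[ADF21]{ADF21}
A.~Atserias, A.~Dawar, and J.~Fijalkow, \emph{On the power of symmetric linear
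programs}, J. ACM \textbf{68} (2021), no.~4.

\bibitem[ADH13]{ADH13}
M.~Anderson, A.~Dawar, and B.~Holm, \emph{Maximum matching and linear
programming in fixed-point logic with counting}, LICS, 2013, arXiv:1304.6870.
Journal version: \emph{Solving linear programs without breaking abstractions},
J. ACM \textbf{62} (2015), no.~6.

\bibitem[AF23]{AF23}
A.~Atserias and J.~Fijalkow, \emph{Definable ellipsoid method, sums-of-squares
proofs, and the graph isomorphism problem}, SIAM J. Comput. \textbf{52} (2023),
arXiv:1802.02388.

\bibitem[BGS99]{BGS99}
A.~Blass, Y.~Gurevich, and S.~Shelah, \emph{Choiceless polynomial time}, Ann.
Pure Appl. Logic \textbf{100} (1999), 141--187.

\bibitem[BGS02]{BGS02}
A.~Blass, Y.~Gurevich, and S.~Shelah, \emph{On polynomial time computation over
unordered structures}, J. Symbolic Logic \textbf{67} (2002), 1093--1125.

\bibitem[Bol88]{Bol88}
B.~Bollob\'as, \emph{The isoperimetric number of random regular graphs},
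European J. Combin. \textbf{9} (1988), 241--244.

\bibitem[CFI92]{CFI92}
J.-Y. Cai, M.~F\"urer, and N.~Immerman, \emph{An optimal lower bound on the
number of variables for graph identification}, Combinatorica \textbf{12}
(1992), 389--410.

\bibitem[CH82]{CH82}
A.~Chandra and D.~Harel, \emph{Structure and complexity of relational queries},
J. Comput. Syst. Sci. \textbf{25} (1982), 99--128.

\bibitem[DR07]{DR07}
A.~Dawar and D.~Richerby, \emph{The power of counting logics on restricted
classes of finite structures}, CSL, 2007.

\bibitem[Du26]{Du26}
Y.~Du, \emph{Bipartite exact matching in P}, preprint, 2026.

\bibitem[DW17]{DW17}
A.~Dawar and P.~Wang, \emph{Definability of semidefinite programming and
Lasserre lower bounds for CSPs}, LICS, 2017.

\bibitem[DW20]{DW20}
A.~Dawar and G.~Wilsenach, \emph{Symmetric arithmetic circuits}, ICALP, 2020.

\bibitem[Hel96]{Hel96}
L.~Hella, \emph{Logical hierarchies in PTIME}, Inform. Comput. \textbf{129}
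(1996), 1--19.

\bibitem[HP55]{HP55}
M.~Hall and L.~J. Paige, \emph{Complete mappings of finite groups}, Pacific J.
Math. \textbf{5} (1955), 541--549.

\bibitem[JSY23]{JSY23}
X.~Jia, O.~Svensson, and W.~Yuan, \emph{The exact bipartite matching polytope
has exponential extension complexity}, SODA, 2023.

\bibitem[Lic23]{Lic23}
M.~Lichter, \emph{Separating rank logic from polynomial time}, J. ACM
\textbf{70} (2023), no.~2.

\bibitem[MVV87]{MVV87}
K.~Mulmuley, U.~V. Vazirani, and V.~V. Vazirani, \emph{Matching is as easy as
matrix inversion}, Combinatorica \textbf{7} (1987), 105--113.

\bibitem[NNZ26]{NNZ26}
M.~N\"agele, C.~N\"obel, and R.~Zenklusen, \emph{On the complexity of the
odd-red bipartite perfect matching polytope}, arXiv:2603.18232, 2026.

\bibitem[Ope26]{Ope26}
OpenAI, \emph{Choiceless polynomial time with counting does not capture
polynomial time}, preprint, \url{https://github.com/openai/math}, September
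2026.

\bibitem[Ott97]{Ott97}
M.~Otto, \emph{Bounded variable logics and counting}, Lecture Notes in Logic,
vol.~9, Springer, 1997.

\bibitem[PY82]{PY82}
C.~H. Papadimitriou and M.~Yannakakis, \emph{The complexity of restricted
spanning tree problems}, J. ACM \textbf{29} (1982), 285--309.

\bibitem[Rot17]{Rot17}
T.~Rothvoss, \emph{The matching polytope has exponential extension complexity},
J. ACM \textbf{64} (2017), no.~6.

\end{thebibliography}

\end{document}
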